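# A short proof that toroidal covers are harmonic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waeterschoot showed that a finite cover of toroidal schemes over a discrete valuation ring induces a balanced, harmonic morphism of dual complexes. We give a simpler proof. At a ridge, the Laplacian is a linear form on a finite-dimensional space of germs, and we evaluate it on a basis. This identifies it with the degree of a line bundle on a curve, which gives harmonicity. It also shows that balancing is harmonicity written in coordinates, which gives a converse.

## 1. Introduction

### Previous results

Finite morphisms of curves induce harmonic morphisms of suitable skeleta [ABBR]. In higher dimension, Cartwright [C] and Gubler–Rabinoff–Werner [GRW] developed divisor theory and slope formulas on the dual complexes of strictly semistable models. Gubler–Jell–Rabinoff [GJR] showed that harmonic functions on Berkovich spaces are stable under pullback.

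For covers of skeleta in arbitrary dimension and residue characteristic, the best result I know is the main theorem of Waeterschoot [W]. It has two parts:

* A finite cover $f$ of toroidal schemes induces a balanced cover $\phi$ of dual complexes, and $\deg\phi=\deg f$ [W, Theorem 1.11].
* Balanced covers of tropical complexes, including those induced by such an $f$, satisfy $\Delta\phi^*=\phi^*\Delta$ and so preserve harmonic functions [W, Theorem 1.21].

The proof in [W] shows that closed strata are log regular, computes their characteristic monoids, and deduces balancing. It then constructs a conformal measure, proves its transformation law, computes intersection numbers of strata, and compares two kinds of slopes. A second derivation [W, Remark 6.24] also uses balancing, the measure and the intersection numbers. I know of no other proof.

### What is new

We prove both parts without using any result of [W].

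1. Harmonicity of toroidal covers is proved directly, **without balancing**. It is the identity $\deg\pi^*L=\deg\pi\cdot\deg L$ for a map of curves.
2. One choice of basis replaces the slope calculus and the computation of intersection numbers. It proves the theorem for abstract tropical complexes, its **converse**, and the Poincaré–Lelong formula [W, Theorem 1.18]. No measure is constructed.
3. Log regularity of strata is not needed. We only exhibit one uniformiser (Lemma 2).

The proof also applies to local harmonic functions, and to covers that contract some faces.

The printed statements in [W] need some corrections to be true. Theorems A and B below include them. Section 5, which is not used in the proofs, matches the definitions and justifies each correction by a counterexample. We do not treat the Riemann–Hurwitz application in [W].

Attaching line bundles to piecewise linear functions is a standard device; see [GS, G]. Cavalieri–Gross [CG] use it to define functorial affine structures on cone complexes, and [W, §5] notes that the projection formula preserves vanishing of degrees on strata. For graphs, the equivalence of balancing and harmonicity goes back to Urakawa [U]. Our general balancing formula rests, as in [W], on the classical identity $\sum e_if_i=n$.

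## 2. Definitions and statements

### Complexes

We describe a $\mathbb Z$-PL complex $\Sigma$ by the cone over it. This is a complex of strictly convex rational cones. Each cone $\sigma$ spans $N_\sigma\otimes\mathbb R$ for a lattice $N_\sigma$ with dual $M_\sigma$, and its faces carry the induced lattices. There is a function $\varpi\ge0$, integral linear on each cone, such that $\Sigma=\{\varpi=1\}$. The complex $\Sigma$ is locally finite.

We identify the faces of $\Sigma$ with the cones on which $\varpi\ne0$, and affine functions on a face with linear functions on its cone. Fix $n\ge\dim\Sigma$. *Facets* and *ridges* are the faces of $\Sigma$ of dimensions $n$ and $n-1$.

Write $\sigma>\tau$ if the cone $\tau$ is a face of $\sigma$ of codimension one. In that case let $t_{\sigma/\tau}\in M_\sigma$ be the primitive form that vanishes on $\tau$ and is nonnegative on $\sigma$. Thus $M_\tau=M_\sigma/\mathbb Z t_{\sigma/\tau}$.

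A morphism $\phi:\Sigma'\to\Sigma$ sends cones into cones by integral linear maps preserving $\varpi$. A cone is *contracted* if $\phi$ is not injective on it. Write $\sigma'\mapsto\sigma$ if $\phi$ maps $\sigma'$ bijectively onto $\sigma$, and then put
$$i(\sigma')=[M_{\sigma'}:M_\sigma]=|\det(N_{\sigma'}\to N_\sigma)|.$$
A *finite cover* is a surjective morphism with finite fibres that maps each face bijectively onto a face.

### The Laplacian

Suppose the cones are simplicial. Let $v_r$ be the primitive generator of a ray $r$.

* If $\varpi(v_r)>0$, call $r$ *vertical* and put $u_r=v_r/\varpi(v_r)$. This is a vertex of $\Sigma$.
* Otherwise call $r$ *horizontal* and put $u_r=v_r$.

Put $\operatorname{vol}\sigma=|\det(u_r)_{r\subset\sigma}|$, computed in a basis of $N_\sigma$. For $\sigma>\tau$, let $u_{\sigma/\tau}$ be the vector $u_r$ on the unique ray of $\sigma$ outside $\tau$.

A *germ* $F$ at a ridge $\tau$ is a real linear function on $\tau$ together with a linear extension to each facet $\sigma>\tau$. Given rational constants $\alpha_{r,\tau}$ for the rays $r\subset\tau$, define
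$$\Delta_\tau(F)=\sum_{\sigma>\tau}\frac{F(u_{\sigma/\tau})}{\operatorname{vol}\sigma}-\sum_{r\subset\tau}\frac{\alpha_{r,\tau}F(v_r)}{\operatorname{vol}\tau}.\tag{1}$$
The germ is *harmonic* if $\Delta_\tau(F)=0$. The pair $(\Sigma,\alpha)$ is a *tropical complex* if constants are harmonic, that is, if $\Delta_\tau(\varpi)=0$ for all ridges $\tau$.

A function $F$ on $\Sigma$ that is affine on faces has a germ at every ridge. Its Laplacian is $\Delta F=\sum_\tau\Delta_\tau(F)[\tau]$.

For ridges $\tau'\mapsto\tau$, let $h(\tau')$ be the product of the $i(r')$ over the horizontal rays $r'$ of $\tau'$. If the ridge is bounded, then $h(\tau')=1$.

**Theorem A.** *Let $\phi:\Sigma'\to\Sigma$ be a finite cover of tropical complexes, and let $\tau'\mapsto\tau$ be ridges. For a number $d$, the following are equivalent.*

**(H)** *Every germ $F$ at $\tau$ satisfies*
$$h(\tau')\,\Delta_{\tau'}(\phi^*F)=d\,\Delta_\tau(F).$$

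**(B)** *For every facet $\sigma>\tau$, and every ray $r'\subset\tau'$ with image $r$,*
$$\sum_{\sigma'>\tau',\ \sigma'\mapsto\sigma}i(\sigma')=d,\qquad i(r')\,\alpha_{r',\tau'}=\frac{d}{i(\tau')}\,\alpha_{r,\tau}.$$

*These conditions hold for some $d$ if and only if harmonic germs at $\tau$ pull back to harmonic germs at $\tau'$.*

The cover is *balanced* if (B) holds at every ridge $\tau'$ for some $d$, called the local degree $\deg_{\tau'}\phi$. Put $\phi^*[\tau]=\sum_{\tau'\mapsto\tau}\deg_{\tau'}\phi\,[\tau']$. Then (H) is the formula $\Delta(\phi^*F)=\phi^*\Delta F$, with a factor $h$ that is unavoidable at unbounded ridges. In particular, balanced covers preserve harmonic functions.

### Toroidal schemes

Let $S$ be the spectrum of a discrete valuation ring with uniformiser $\varpi$ and algebraically closed residue field. A *toroidal scheme* is an integral, separated, flat $S$-scheme $X$ of finite type, with a log regular Zariski log structure over the standard one on $S$. Its boundary $D$, where the log structure is nontrivial, contains the special fibre $X_s$. We take $n$ to be the relative dimension of $X$.

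We use only the following facts of log geometry, which underlie the definition of the dual complex. See [K, (2.1), (4.1), §10, (11.6)] and [BM, §§2–3].

* **(T1)** $X$ is normal. The log structure at $x$ consists of the elements of $\mathcal O_{X,x}$ invertible outside $D$, which we call *monomials*. Modulo units they form a fine saturated monoid $P_x$, whose group $M_x$ is a lattice. Thus $P_x$ consists of the elements of $M_x$ that are nonnegative on the cone $C_x=\operatorname{Hom}(P_x,\mathbb R_{\ge0})$.
* **(T2)** We have $\operatorname{rk}M_x\le\dim\mathcal O_{X,x}$, with equality exactly when the maximal ideal is generated by monomials. The points where equality holds are the generic points of a finite stratification of $X$. The monoid $P_x$ is constant along each stratum.
* **(T3)** The cones at these generic points form a cone complex. Write $x_\sigma$ for the point with cone $\sigma$, $\kappa(\sigma)$ for its residue field, and $E_\sigma$ for its reduced closure. Then $E_\tau$ is the union of the strata whose cones $\sigma$ have $\tau$ as a face. The generisation map $M_\sigma\to M_\tau$ is restriction of linear forms.

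The *dual complex* $\Sigma$ is the slice $\varpi=1$. A morphism $f:X'\to X$ of toroidal schemes gives maps $P_{f(x')}\to P_{x'}$, whose duals define $\phi:\Sigma'\to\Sigma$. For a facet $\sigma$, the scheme $E_\sigma$ is a rational point of $X_s$. For a ridge $\tau$, the scheme $E_\tau$ is a curve in $X_s$.

The components of $D$ are the $E_r$ for rays $r$, and the order of a monomial along $E_r$ is its value at $v_r$. Suppose $X$ is proper and its cones are simplicial. The conewise linear function equal to $1$ at $v_r$ and $0$ on all other rays then exhibits $E_r$ as a $\mathbb Q$-Cartier divisor. We put
$$\alpha_{r,\tau}=-E_r\cdot E_\tau .$$

**Theorem B.** *Let $f:X'\to X$ be a finite surjective morphism of toroidal schemes. For $\sigma'\mapsto\sigma$ put $w(\sigma')=i(\sigma')\,[\kappa(\sigma'):\kappa(\sigma)]$.*

**(a)** *Every non-contracted cone of $X'$ maps bijectively onto a cone of $X$, and every cone of $X$ arises in this way. So $\phi$ is a finite cover unless it contracts a face.*

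**(b)** *If $X$ and $X'$ are proper with simplicial cones, then $\Sigma$ and $\Sigma'$ are tropical complexes. Moreover* (H) *holds with $d=w(\tau')$ at every non-contracted ridge $\tau'$.*

**(c)** *Without assuming properness or simpliciality, for all cones $\tau'\mapsto\tau$ and $\sigma>\tau$,*
$$\sum_{\sigma'>\tau',\ \sigma'\mapsto\sigma}w(\sigma')=w(\tau'),\qquad\sum_{\sigma'\mapsto\sigma}w(\sigma')=\deg f.$$

On facets, $w=i$. So (c) contains the balancing theorem of [W]: the local degree at a ridge is $w(\tau')$, and the local degrees above each ridge add up to $\deg f$. When $\phi$ is a finite cover, (b) and Theorem A show that it is a harmonic morphism and a balanced cover of tropical complexes.

## 3. Proof of Theorem A

We use three determinant identities:
$$\operatorname{vol}\sigma=t_{\sigma/\tau}(u_{\sigma/\tau})\operatorname{vol}\tau\qquad(\sigma>\tau),\tag{2}$$
$$i(\tau')\operatorname{vol}\tau'=h(\tau')\operatorname{vol}\tau\qquad(\tau'\mapsto\tau),\tag{3}$$
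$$\phi^*t_{\sigma/\tau}=\frac{i(\sigma')}{i(\tau')}\,t_{\sigma'/\tau'}\qquad(\sigma'>\tau',\ \sigma'\mapsto\sigma,\ \tau'\mapsto\tau).\tag{4}$$

Identity (2) is "volume equals height times base".

In (3), both sides equal $|\det(\phi(u_{r'}))_{r'\subset\tau'}|$, computed in $N_\tau$. Indeed $\phi(v_{r'})=i(r')v_r$, so $\phi(u_{r'})$ is $u_r$ for a vertical ray and $i(r')u_r$ for a horizontal ray.

For (4), note that $\phi^*t_{\sigma/\tau}=e\,t_{\sigma'/\tau'}$ for some positive integer $e$. The map $M_\sigma\to M_{\sigma'}$ is therefore block triangular, with diagonal blocks $e$ and $M_\tau\to M_{\tau'}$. Hence $i(\sigma')=e\,i(\tau')$. This argument does not need simplicial cones.

Put $\ell_\tau=(\operatorname{vol}\tau)\,\Delta_\tau$. By (3), condition (H) is the equality of linear forms
$$\ell_{\tau'}\circ\phi^*=\frac{d}{i(\tau')}\,\ell_\tau.\tag{5}$$

A germ is specified by freely choosing its values at the $v_r$ for $r\subset\tau$, and at $u_{\sigma/\tau}$ in each facet $\sigma>\tau$. So the following germs form a basis.

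* For each $\sigma>\tau$, the *hinge* $t_\sigma$ equals $t_{\sigma/\tau}$ on $\sigma$ and $0$ on the other facets.
* For each $r\subset\tau$, the *hat* $\chi_r$ equals $1$ at $v_r$ and $0$ on all other rays.

By (1) and (2),
$$\ell_\tau(t_\sigma)=1,\qquad \ell_\tau(\chi_r)=-\alpha_{r,\tau}.\tag{6}$$
By (4) and $\phi(v_{r'})=i(r')v_r$,
$$\phi^*t_\sigma=\sum_{\sigma'>\tau',\ \sigma'\mapsto\sigma}\frac{i(\sigma')}{i(\tau')}\,t_{\sigma'},\qquad\phi^*\chi_r=i(r')\,\chi_{r'}.$$
Thus (5) evaluated on hinges is the first equation of (B), and (5) evaluated on hats is the second. This proves the equivalence.

Finally, the form $\ell_{\tau'}\circ\phi^*$ is a multiple of $\ell_\tau$ exactly when it vanishes on $\ker\ell_\tau$. This is the last assertion. ∎

## 4. Proof of Theorem B

Besides the going-down theorem, we use two textbook facts [L, 7.1.38 and 7.3.8]. Let $\pi:E'\to E$ be a finite surjective morphism of integral Noetherian schemes.

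* **(F1)** If the local rings at $p\in E$ and at all its preimages $p'$ are discrete valuation rings, then $\sum_{p'}e(p'/p)[\kappa(p'):\kappa(p)]=\deg\pi$, where $e$ is the ramification index.
* **(F2)** If $\pi$ is a morphism of proper curves over a field, then $\deg\pi^*L=\deg\pi\cdot\deg L$ for every line bundle $L$ on $E$.

### Cones and strata

**Lemma 1.** *Let $x'\in X'$ and $x=f(x')$. Then $x$ is the generic point of a stratum if and only if $x'=x_{\sigma'}$ for a non-contracted cone $\sigma'$. In that case $\sigma'\mapsto C_x$.*

*Proof.* Let $A=\mathcal O_{X,x}$, $B=\mathcal O_{X',x'}$ and $K=\operatorname{Frac}A$. Since $X$ is normal and $f$ is finite and dominant, going-down applies. Hence $\operatorname{Spec}B\to\operatorname{Spec}A$ is surjective and $\dim B=\dim A$.

An element of $K\setminus A$ has a pole at a height-one prime of $A$. Its inverse then vanishes at a prime of $B$, so the element is not in $B$. Thus $B\cap K=A$. It follows that $M_x\to M_{x'}$ is injective and that $P_x=P_{x'}\cap M_x$. By (T2),
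$$\operatorname{rk}M_x\le\operatorname{rk}M_{x'}\le\dim B=\dim A.$$
Each of the two conditions in the lemma says that both inequalities are equalities. When they are, $M_x$ has finite index in $M_{x'}$. So $P_x$ and $P_{x'}$ span the same real cone, and their dual cones coincide. ∎

Since $f$ is surjective, this proves (a). It also shows that
$$f^{-1}(x_\sigma)=\{x_{\sigma'}:\sigma'\mapsto\sigma\}.\tag{7}$$
In particular, for $\tau'\mapsto\tau$, the map $f$ restricts to a finite surjection $\pi:E_{\tau'}\to E_\tau$ of degree $w(\tau')/i(\tau')$.

**Lemma 2.** *If $\sigma>\tau$, then $\mathcal O_{E_\tau,x_\sigma}$ is a discrete valuation ring. Any monomial of class $t_{\sigma/\tau}$ restricts to a uniformiser.*

*Proof.* By (T1) there is a monomial $t$ at $x_\sigma$ of class $t_{\sigma/\tau}$. By (T2), the maximal ideal at $x_\sigma$ is generated by monomials. A monomial whose class is nonzero on $\tau$ is a non-unit at $x_\tau$, so it vanishes on $E_\tau$. Every other monomial is a unit times a power of $t$. So $t$ generates the maximal ideal of the Noetherian local domain $\mathcal O_{E_\tau,x_\sigma}$. This domain is not a field, because $x_\sigma\ne x_\tau$. ∎

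### Harmonicity

Assume the hypotheses of (b), and let $\tau$ be a ridge. By (T3), the proper curve $E_\tau$ consists of the stratum of $\tau$ and the points $x_\sigma$ for $\sigma>\tau$. So an integral germ $F$ at $\tau$ gives an element of $M_p$ for every $p\in E_\tau$. Represent it by a quotient of monomials $g_p$, and let $g$ be the representative at the generic point $x_\tau$. We may take $g_p=g$ for all but finitely many $p$.

Each $g_p/g$ is a unit at $x_\tau$, so it restricts to a nonzero rational function on $E_\tau$. These restrictions are local equations of a Cartier divisor. Changing $g_p$ at a closed point does not change this divisor, and changing $g$ adds a principal divisor. We obtain a class
$$L(F)\in\operatorname{Pic}E_\tau,$$
additive in $F$. If $F$ is the germ defined by the local equations of a Cartier divisor $\mathscr D$ supported on $D$, then $L(F)=\mathcal O(\mathscr D)|_{E_\tau}$.

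**Proposition 3 (Poincaré–Lelong formula).** *Every integral germ satisfies $\ell_\tau(F)=\deg L(F)$.*

*Proof.* Extend $\deg L$ linearly to all germs and compare it with (6).

For a hinge, take $g=1$. Lemma 2 gives $L(t_\sigma)=\mathcal O(x_\sigma)$, which has degree $1$.

The hat $\chi_r$ is the germ of the $\mathbb Q$-Cartier divisor $E_r$. Its degree is $E_r\cdot E_\tau=-\alpha_{r,\tau}$, by the definition of $\alpha$. ∎

*Proof of* (b). The divisor of $\varpi$ is principal, so $\ell_\tau(\varpi)=0$. Hence $\Sigma$ is a tropical complex, and so is $\Sigma'$.

Let $\tau'\mapsto\tau$ be ridges and let $F$ be an integral germ at $\tau$. Since $f(E_{\tau'})=E_\tau$, each facet at $\tau'$ maps into $\tau$ or into a facet at $\tau$, so $\phi^*F$ is defined. At $p'\in E_{\tau'}$ it is represented by $f^*g_{\pi(p')}$. Therefore $L(\phi^*F)=\pi^*L(F)$. Proposition 3 and (F2) give
$$\ell_{\tau'}(\phi^*F)=\deg\pi^*L(F)=\frac{w(\tau')}{i(\tau')}\,\ell_\tau(F).$$
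Integral germs span all germs, so this is (5) with $d=w(\tau')$. ∎

### Balancing in general

*Proof of* (c). Apply (F1) to $\pi:E_{\tau'}\to E_\tau$ at $x_\sigma$. By (7), its preimages are the $x_{\sigma'}$ with $\sigma'>\tau'$ and $\sigma'\mapsto\sigma$. By Lemma 2 and (4), the ramification indices are $i(\sigma')/i(\tau')$. Multiplying (F1) by $i(\tau')$ gives the first formula.

Now sum that formula over all $\tau'\mapsto\tau$. Each $\sigma'\mapsto\sigma$ has exactly one face mapping onto $\tau$, so
$$\sum_{\sigma'\mapsto\sigma}w(\sigma')=\sum_{\tau'\mapsto\tau}w(\tau').$$
Descend along a chain of faces to the zero cone. It corresponds to the generic point of $X$, where the sum is $\deg f$. ∎

## 5. Comparison with the statements in [W]

### The definitions agree

**Volumes.** Let $\sigma$ be a face with $b$ vertices, and write $\varpi(N_\sigma)=\rho\mathbb Z$ with $\rho>0$. Let $\lambda$ be Lebesgue measure on the face, normalised by $N_\sigma\cap\ker\varpi$. The conformal measure of [W, §4] is $\lambda/\rho$. It is evaluated on the truncation $\sigma^-$, which is the sum of the convex hull of the vertices and the segments $[0,1]u_r$ for horizontal $r$. Subtracting one vertex from the others in our determinant gives
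$$\operatorname{vol}\sigma=(b-1)!\,\lambda(\sigma^-)/\rho.$$
The factorial gives a unimodular simplex volume $1$. This is the normalisation used in [W, Proposition 4.22] and afterwards.

**Slopes.** Give a facet $\sigma>\tau$ the type, vertical or horizontal, of its ray outside $\tau$. For each type $*$ put
$$\mu_*=\sum_{\sigma>\tau\text{ of type }*}\frac{\operatorname{vol}\tau}{\operatorname{vol}\sigma},\qquad A_*(F)=\sum_{r\subset\tau\text{ of type }*}\alpha_{r,\tau}F(v_r).$$
The axiom [W, (6.4)] for a tropical complex reads $A_{\rm vert}(\varpi)=\mu_{\rm vert}$, which is $\Delta_\tau(\varpi)=0$. The slope derived in [W, 6.3 and 6.15] along a facet of type $*$ is
$$\partial_{\sigma/\tau}F=\frac{F(u_{\sigma/\tau})-A_*(F)/\mu_*}{\operatorname{vol}\sigma}.$$
Summing over $\sigma$ gives (1).

There is one degenerate case. If no facet of type $*$ contains $\tau$, the sum of slopes omits $A_*$. We keep this term, as the Poincaré–Lelong formula requires. Balanced covers satisfy (H) under either convention. Indeed, omitting the term means setting the corresponding $\alpha$ to zero. This preserves (B): for $d\neq0$ the same types of facets occur at $\tau'$ and $\tau$, and for $d=0$ both sides of the equation for $\alpha$ vanish. The proof of Theorem A works for arbitrary constants $\alpha$.

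### The corrections are necessary

**1. Contracted faces.** The degree of $f$ presupposes surjectivity. Even for surjective $f$, the map $\phi$ need not be a finite cover, although [W] asserts that it is. Take
$$X'=\{ab=\varpi c^2\}\subset\mathbb P^2_S,\qquad f=[a+b:c]:X'\to X=\mathbb P^1_S,$$
with $D=X_s\cup\{\infty\}$ and $D'=f^{-1}D$. Both boundaries have strict normal crossings, and $f$ is finite of degree $2$. The bounded edge of $\Sigma'$ is contracted to the only vertex of $\Sigma$. Theorem B allows such covers.

**2. The factor $i(r')$.** This factor in (B) is missing from [W, Definition 6.12 and Lemma 6.13]. Without it the Laplacian formula fails.

Let $\Sigma$ be the standard triangle $abc$ with lattice $\mathbb Z^3$. Let $\Sigma'$ be the same triangle with lattice $2\mathbb Z\oplus3\mathbb Z\oplus\mathbb Z$, so that $d=6$. On the edge $ab$ of $\Sigma$ take $(\alpha_a,\alpha_b)=(2,-1)$. On the other two edges take $\alpha_c=1$ and the remaining constant $0$. Define the constants on $\Sigma'$ by the printed rule $\alpha'=6\alpha/i(\tau')$. Both are tropical complexes, but
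$$\Delta_{ab}F=F(c)-2F(a)+F(b),\qquad\Delta_{a'b'}\phi^*F=6\bigl(F(c)-4F(a)+3F(b)\bigr).$$
Theorem A shows that (B) is exactly the condition needed. Theorem B shows that the finite covers coming from geometry satisfy it.

**3. The factor $h$.** The proof of the Laplacian formula in [W] sums over bounded ridges, where $h=1$. At unbounded ridges the factor is needed. Take $f(z_1,z_2)=(z_1^2,z_2)$ on $\mathbb P^1_S\times_S\mathbb P^1_S$, with boundary the toric boundary and the special fibre. Then $\Sigma=\mathbb R^2$ and $\phi(a,b)=(2a,b)$. The function $F=\max(b,0)$ satisfies $\phi^*F=F$ and has Laplacian $1$ along the positive $a$-axis. The local degree there is $2$, and $h=2$.

**4. Residue degrees.** The proof in [W] treats the strata of top-dimensional faces as points, which amounts to assuming $\dim\Sigma=n$. When $\dim\Sigma<n$, the residue degrees in $w$ are needed. For example, $z\mapsto z^2$ on $\mathbb P^1_S$ with $D=X_s$ has degree $2$, but induces the identity of a point, with lattice index $1$. Theorem B(c) holds for faces of every dimension.
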